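\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Zinb}{\operatorname{Zinb}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\cy}[1]{(\!(#1)\!)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A cyclic operad on matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a presentation of the valuative group of matroids by local
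  relations. Its generators are the direct sums of series-parallel
  matroids, and all their relations come from cutting an octahedron in
  two. The reason is that matroid polytopes, modulo sets of measure
  zero, form a cyclic operad, which we identify with the operad of two
  compatible commutative products. This operad embeds in the anticyclic
  Zinbiel operad tensored with a symplectic plane, and the vertices of
  series-parallel matroids become Chapoton's shrubs. It follows that
  the Chow groups of the permutohedral varieties form a cyclic operad,
  with an action of $\sym_{n+1}\times GL_2(\ZZ)$.
\end{abstract}

\section*{Introduction}

The Zinbiel operad can be realised by rational fractions, inside the
anticyclic operad of moulds \cite{moulds,CHNT}. Chapoton
\cite{shrubs} described the set-operad generated by the commutative
product under the anticyclic symmetry. Its elements are graphs called
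shrubs, and their fractions split into linear factors.

We shall see that the fraction of a shrub encodes the normal cone at a
vertex of the polytope of a series-parallel matroid. Shrubs and Zinbiel
operations are thus the local form of a structure carried by whole
polytopes. This article determines that structure, and uses it to
answer a question about matroids.

The question concerns the valuative group, generated by the indicator
functions of matroid polytopes. Linear maps out of this group are the
valuations, such as the Tutte polynomial. Billera, Jia and Reiner
\cite[Problem 8.6]{BJR} asked for the structure of its unlabelled
version, and whether direct sums of series-parallel matroids generate
it. Derksen and Fink \cite{DF} found a basis, and showed that the
relations are generated by all the subdivisions of matroid polytopes.
Ferroni and Schr\"oter \cite{FS} proved that direct sums of
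series-parallel matroids do generate. What are the relations between
these generators? To our knowledge, they had not been described.

We prove that a single relation on four elements suffices. Write
$a\cdot b$ and $a*b$ for the parallel and series compositions of two
networks. Up to one disconnected term on each side, the relation is
\[
  (a\cdot b)*c+(a*b)\cdot c=a\cdot(b*c)+a*(b\cdot c).
\]
A function on direct sums of series-parallel matroids extends to a
valuation on all matroids if and only if it satisfies this relation
(Theorem \ref{thm:val}). Modulo disconnected matroids, the valuative
groups form a cyclic operad $\Mat$ under $2$-sum, and $\Mat$ is
presented by two commutative and associative products satisfying the
relation above (Theorem \ref{thm:operad}).

The first section recalls what is needed about matroids. The second
proves the two presentations, together with a deletion-contraction
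formula that expands any matroid in series-parallel ones.

We then return to fractions. Summing over the vertices of a polytope
gives an injective morphism from $\Mat$ to the Zinbiel operad tensored
with a symplectic plane. The signs of the anticyclic structure are
exactly what makes this a morphism of cyclic operads.

Next come the symmetries revealed by the presentation. The group
$GL_2(\ZZ)$ acts on $\Mat$, and $\Mat(n)$ is the Chow group of the
permutohedral variety, on which $\sym_{n+1}$ therefore acts. The last
section describes the dual operad, which governs the higher relations.

Several ingredients are known. Operads of compatible products and their
duals were studied by Strohmayer \cite{Strohmayer}. The ranks of the
valuative groups are in \cite{DF}; see also \cite{Bastidas}. Fractional
parts of partial sums were used to cut hypersimplices by Stanley
\cite{Stanley}, and subdivisions of hypersimplices along trivalent
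trees are due to Speyer \cite{Speyer}. Our morphism to fractions is a
quotient of the labelled form of Derksen's invariant \cite{Derksen}. At
the level of characters, the extension from $\sym_n$ to $\sym_{n+1}$
was found by Shareshian and Wachs \cite{SW}.

\section{Combinatorics of matroid polytopes}

\subsection{Definitions}

Let $E$ be a finite set. For $x\in\RR^E$ and $A\subseteq E$, let $x_A$
be the restriction of $x$ to $A$ and $x(A)$ the sum of its coordinates.
We follow \cite{Oxley} for matroids. In particular, $U_{r,n}$ is the
uniform matroid of rank $r$ on $n$ elements.

The \textbf{polytope} $P(M)$ of a matroid $M$ on $E$ is the convex hull
of the indicator vectors of its bases. Three standard facts will be
used.
\begin{enumerate}
\item $P(M)$ is defined by $x(E)=\rk M$ and $x(A)\le\rk A$ for all
  $A\subseteq E$.
\item Its face $x(A)=\rk A$ is $P(M|A)\times P(M/A)$.
\item Its affine span is defined by $x(C)=\rk C$ for the connected
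  components $C$ of $M$.
\end{enumerate}

Let $\one_M$ be the indicator function of $P(M)$. The \textbf{valuative
group} $\Val(E)$ is the group of functions on $\RR^E$ generated by the
$\one_M$. A \textbf{valuation} is a function of $M$, with values in an
abelian group, which depends linearly on $\one_M$. This is equivalent
to inclusion-exclusion on matroid subdivisions \cite[Theorem 3.5]{DF}.

Let $M$ and $N$ be matroids on $E\sqcup\{p\}$ and $F\sqcup\{q\}$, where
$p$ and $q$ are neither loops nor coloops. Their \textbf{$2$-sum}
$M\oplus_2N$ is the matroid on $E\sqcup F$ whose bases are the sets
$(B\cup B')\setminus\{p,q\}$, where $B$ and $B'$ are bases of $M$ and
$N$ and $B\cup B'$ contains exactly one of $p,q$. The matroid $U_{1,2}$
is a unit for this operation.

Take a tree with set of leaves $E$, whose inner vertices are trivalent
and labelled by $U_{1,3}$ or $U_{2,3}$, and perform a $2$-sum along each
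inner edge. The resulting matroids are called \textbf{series-parallel}.
They are connected, and the tree without inner vertex gives $U_{1,2}$.
Let $\SP(E)$ be the set of matroids on $E$ whose components are
series-parallel matroids, loops or coloops.

\begin{theorem}[Ferroni and Schr\"oter \cite{FS}]\label{thm:FS}
  The functions $\one_M$ with $M\in\SP(E)$ generate $\Val(E)$.
\end{theorem}

\subsection{Some lemmas}

\begin{lemma}\label{lem:2sum}
  A point $x$ lies in $P(M\oplus_2N)$ if and only if there is
  $t\in[0,1]$ such that $(x_E,t)\in P(M)$ and $(x_F,1-t)\in P(N)$. In
  that case $t=\rk M-x(E)$.
\end{lemma}

\begin{proof}
  Consider the function $x_p+x_q$ on $P(M)\times P(N)$. It is an integer
  at each vertex. Along an edge only one factor moves, so it varies by
  at most $1$. Hence no edge has its ends strictly on opposite sides of
  the hyperplane $x_p+x_q=1$. The slice by this hyperplane is therefore
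  the convex hull of the vertices that it contains, and these give the
  bases of the $2$-sum.
\end{proof}

The polytope of $U_{2,4}$ is an octahedron. For
$\{i,j,k,l\}=\{1,2,3,4\}$, let $A_{ij}$ and $S_{ij}$ be the matroids
whose polytopes are its parts $x_i+x_j\le1$ and $x_i+x_j=1$. The first
is the $2$-sum of $U_{1,3}$ on $\{i,j,p\}$ with $U_{2,3}$ on
$\{q,k,l\}$. The second is $U_{1,2}\oplus U_{1,2}$. We have
\begin{equation}\label{eq:split}
  \one_{U_{2,4}}=\one_{A_{ij}}+\one_{A_{kl}}-\one_{S_{ij}}.
\end{equation}

Let $N=(K;N_1,\dots,N_4)$, where $E=E_0\sqcup E_1\sqcup\dots\sqcup E_4$,
$K\in\SP(E_0)$ and $N_i$ is series-parallel on $E_i\sqcup\{p_i\}$. The
set $E_0$ may be empty. If $O$ is one of $U_{2,4}$, $A_{ij}$, $S_{ij}$,
let $O[N]$ be the matroid obtained by taking the $2$-sum of $O$ with
each $N_i$ along $i$ and $p_i$, and then the direct sum with $K$. Both
$A_{ij}[N]$ and $S_{ij}[N]$ belong to $\SP(E)$, and the second has one
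more component than the first.

\begin{lemma}\label{lem:oct}
  The following \textbf{octahedron relation} holds in $\Val(E)$:
  \begin{equation}\label{eq:oct}
    A_{12}[N]+A_{34}[N]-S_{12}[N]=A_{23}[N]+A_{14}[N]-S_{23}[N].
  \end{equation}
\end{lemma}

\begin{proof}
  Put $y_i=1-\rk N_i+x(E_i)$. By Lemma \ref{lem:2sum},
  \[
    \one_{O[N]}(x)=\one_O(y)\,\one_K(x_{E_0})\prod_{i=1}^4
    \one_{N_i}(x_{E_i},1-y_i).
  \]
  This is linear in $\one_O$. By \eqref{eq:split}, both sides of
  \eqref{eq:oct} are equal to $U_{2,4}[N]$.
\end{proof}

\section{The operad of matroids}

\subsection{Definition}

We refer to \cite{GK} for cyclic and anticyclic operads. Write $\fr{t}$
for the fractional part of $t$. For $|E|\ge2$, consider the torus
\[
  T_E=\{x\in(\RR/\ZZ)^E : x(E)=0\}.
\]
Functions on $T_E$ are always measurable, integer-valued, and taken
modulo null sets. For $f$ on $T_{E\sqcup\{p\}}$ and $g$ on
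$T_{F\sqcup\{q\}}$, define a function on $T_{E\sqcup F}$ by
\begin{equation}\label{eq:comp}
  (f\circ_{p,q}g)(x)=f\big(x_E,x(F)\big)\,g\big(x_F,x(E)\big).
\end{equation}
The two substitutions are surjective homomorphisms of tori, so they
preserve Haar measure and \eqref{eq:comp} is well defined. A composite
along a tree is the product of the functions at the vertices, evaluated
on the sums over their branches. It does not depend on the order of the
compositions. These functions therefore form a cyclic operad, whose
unit is the constant $1$.

Almost every point of $T_E$ has a unique representative in $(0,1)^E$.
A matroid $M$ on $E$ thus defines a function $[M]$ on $T_E$, the value
of $\one_M$ at this representative. By dimension, $[M]=0$ exactly when
$M$ is disconnected. Let $\Mat\cy{E}$ be the group generated by the
$[M]$.

\begin{proposition}
  For connected $M$ and $N$, we have $[M]\circ_{p,q}[N]=[M\oplus_2N]$.
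  The groups $\Mat\cy{E}$ form a cyclic operad.
\end{proposition}

\begin{proof}
  Almost everywhere $x(F)$ is not an integer. The number $t$ of Lemma
  \ref{lem:2sum} can then only be $\fr{x(F)}$, and $1-t=\fr{x(E)}$.
\end{proof}

The underlying operad is $\Mat(I)=\Mat\cy{I\sqcup\{o\}}$, where $o$ is
the \textbf{output}. Its elements are functions of $x\in(0,1)^I$, since
$x_o=\fr{-x(I)}$. The classes $[U_{1,3}]$ and $[U_{2,3}]$ are two
commutative products, written $\cdot$ and $*$. For $f\in\Mat(I)$ and
$g\in\Mat(J)$,
\begin{equation}\label{eq:products}
  \begin{aligned}
    f\cdot g&=f(x_I)\,g(x_J)\,\one\big[\fr{x(I)}+\fr{x(J)}<1\big],\\
    f*g&=f(x_I)\,g(x_J)\,\one\big[\fr{x(I)}+\fr{x(J)}>1\big].
  \end{aligned}
\end{equation}
They record whether an addition produces a carry. The monomials in
these two products are the classes of the series-parallel matroids.

\subsection{Presentation by generators and relations}

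Let $I$ be totally ordered, with smallest element $i$. Define the
\textbf{normal monomials} on $I$ recursively. If $I=\{i\}$, the only
one is the variable $i$. Otherwise put $I'=I\setminus\{i\}$. The normal
monomials are then
\[
  i\cdot T,\qquad i*T,\qquad (i\cdot T)*T'.
\]
In the first two, $T$ is normal on $I'$. In the third, $T$ and $T'$ are
normal on $S$ and $S'=I'\setminus S$, for a nonempty proper subset $S$
of $I'$. Replacing these three forms by the words $T\,i$, $i\,T$ and
$T\,i\,T'$ gives a bijection with the permutations of $I$.

\begin{theorem}\label{thm:operad}
  The operad $\Mat$ is generated over $\ZZ$ by the commutative products
  $\cdot$ and $*$, subject only to the relations
  \begin{gather}
    (a\cdot b)\cdot c=a\cdot(b\cdot c),\qquad (a*b)*c=a*(b*c),
    \label{eq:ass}\\
    (a\cdot b)*c+(a*b)\cdot c=a\cdot(b*c)+a*(b\cdot c).
    \label{eq:mix}
  \end{gather}
  The $|I|!$ normal monomials form a basis of $\Mat(I)$.
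\end{theorem}

These relations hold in $\Mat$, because their sides are the functions
$\one[k<x_a+x_b+x_c<k+1]$ for $k=0$, $2$ and $1$ respectively. Let
$\mathcal{A}$ be the operad that they define. The theorem follows from
the next three statements.

\begin{lemma}\label{lem:span}
  The normal monomials span $\mathcal{A}(I)$.
\end{lemma}

\begin{proof}
  Let $W$ be the span of $i$ and of the monomials $i\cdot X$, $i*Y$ and
  $(i\cdot X)*Y$, where $X$ and $Y$ are arbitrary monomials in the other
  variables. We claim that $W$ is stable under both products by a
  monomial $Z$ in new variables.

  For $*\,Z$, and for $\cdot\,Z$ applied to $i$ or $i\cdot X$, this is
  clear from \eqref{eq:ass}. In the remaining cases we have to consider
  $(a*Y)\cdot Z$ with $a=i$ or $a=i\cdot X$. By \eqref{eq:mix},
  \[
    (a*Y)\cdot Z=a\cdot(Y*Z)+a*(Y\cdot Z)-(a\cdot Y)*Z,
  \]
  and the three terms lie in $W$ by the associativity of $\cdot$.

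  By commutativity, every monomial is obtained from $i$ by successive
  multiplications, so it lies in $W$. Induction on $|I|$ then reduces
  $X$ and $Y$ to normal monomials.
\end{proof}

For the next two proofs, we regard an element of $\Mat(I)$ as a
function of $t=x_i\in(0,1)$, with $y=x_{I'}$ fixed. We take $y$
\textbf{generic}, meaning that the numbers $t_S=1-\fr{y(S)}$, for
nonempty $S\subseteq I'$, are distinct and lie in $(0,1)$. This holds
for almost every $y$. Put $\theta=t_{I'}$.

For a nonempty proper subset $S$ of $I'$, the point $t_S$ lies in one
of the intervals $(0,\theta)$ and $(\theta,1)$. Let $J_S$ be the part
of that interval to the left of $t_S$. From \eqref{eq:products} we get
\begin{equation}\label{eq:steps}
  \begin{gathered}
    i\cdot g=g(y)\,\one[t<\theta],\qquad i*h=h(y)\,\one[t>\theta],\\
    (i\cdot f)*f'=f(y_S)\,f'(y_{S'})\,\one[t\in J_S].
  \end{gathered}
\end{equation}
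Indeed, the last function is supported on
$t_S-\fr{y(S')}<t<t_S$. If $\fr{y(S)}+\fr{y(S')}<1$, the lower bound is
$\theta$. Otherwise the lower bound is negative and $t_S<\theta$.

\begin{lemma}\label{lem:indep}
  The normal monomials are linearly independent in $\Mat(I)$.
\end{lemma}

\begin{proof}
  We use induction on $|I|$. A combination of normal monomials can be
  written
  \begin{equation}\label{eq:normal}
    i\cdot g+i*h+\sum_{S}\ \sum_{T,T'}c_{T,T'}\,(i\cdot T)*T',
  \end{equation}
  where $g$ and $h$ are combinations of normal monomials on $I'$.
  Suppose that it vanishes. For almost every $y$, it is then zero as a
  step function of $t$. By \eqref{eq:steps}, its jump at $t_S$ is
  $-\sum c_{T,T'}T(y_S)T'(y_{S'})$, summed over the monomials on $S$ and
  $S'$. These products are linearly independent by induction, since
  $y_S$ and $y_{S'}$ are disjoint sets of variables. So all the
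  $c_{T,T'}$ vanish. Looking on each side of $\theta$ gives $g=h=0$, and
  induction applies again.
\end{proof}

It remains to express every matroid with the two products. In the
following formula, the output of a minor is whichever of $i$ and $o$ it
contains.

\begin{proposition}\label{prop:rec}
  Let $M$ be a connected matroid on $E=I\sqcup\{o\}$, with $|I|\ge2$.
  Then
  \begin{multline}\label{eq:rec}
    [M]=i\cdot[M\backslash o]+i*[M/i]\\
    +\sum_{A,A'}\Big(\big(i\cdot[M|A]\big)*[M/A]
    -\big(i\cdot[M/A']\big)*[M|A']\Big),
  \end{multline}
  where the sum runs over $E=A\sqcup A'$ with $i\in A$, $o\in A'$ and
  $|A|,|A'|\ge2$.
\end{proposition}

\begin{proof}
  Fix a generic $y$. We have $x_o=\theta-t$ for $t\in(0,\theta)$ and
  $x_o=1+\theta-t$ for $t\in(\theta,1)$. So the point $x\in(0,1)^E$ runs
  along two segments, on each of which $x(E)$ is constant. We compute
  the step function $F(t)=\one_M(x)$ from its limits at the right ends
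  and from its jumps.

  Consider the inequalities defining $P(M)$. Since $M$ has no loop or
  coloop, those for $\{i\}$, $\{o\}$ and their complements follow from
  $0\le x\le1$ and $x(E)=\rk M$. Those for sets containing both or
  neither of $i,o$ do not vary along a segment. The others concern
  $A=\{i\}\cup S$ and its complement $A'$, with $S$ nonempty and proper
  in $I'$. They can be tight only at $t=t_S$.

  Hence the limits of $F$ at the right ends are the values of $\one_M$
  at the endpoints, where $x_o=0$ and $x_i=1$ respectively. They are
  $F(\theta^-)=[M\backslash o](y)$ and $F(1^-)=[M/i](y)$.

  At $t_S$, the sum $x(A)$ is increasing and $x(A')$ is decreasing. The
  difference $F(t_S^-)-F(t_S^+)$ is $1$ if $x$ lies on the face
  $x(A)=\rk A$ of $P(M)$, and $-1$ if it lies on the face
  $x(A')=\rk A'$. Otherwise it is $0$. These two faces are disjoint
  because $M$ is connected. The difference is therefore
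  \[
    [M|A](y_S)\,[M/A](y_{S'})-[M/A'](y_S)\,[M|A'](y_{S'}).
  \]
  By \eqref{eq:steps}, the right side of \eqref{eq:rec} has the same
  limits and the same jumps.
\end{proof}

All the minors in \eqref{eq:rec} are smaller than $M$. By induction,
the morphism $\mathcal{A}\to\Mat$ is surjective. It is injective by
Lemmas \ref{lem:span} and \ref{lem:indep}. This proves Theorem
\ref{thm:operad}.

\smallskip

For example, let $M$ be the matroid of the complete graph $K_4$, and
let $i$ and $o$ be opposite edges. The nonzero terms of the sum in
\eqref{eq:rec} come from the four triangles. So $[M]$ is a sum of four
series-parallel matroids minus two others.

\textbf{Remark}: the proof of Lemma \ref{lem:span} never changes the
left-to-right order of the variables. It therefore applies to planar
trees, whose matroids are the positroid tiles of the hypersimplices
\cite{LPW}. These tiles span a group whose rank is a Catalan number,
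and their relations follow from \eqref{eq:ass} and \eqref{eq:mix}
without commutativity.

\subsection{Presentation of the valuative group}

We now keep the sets of measure zero. Fix a total order on $E$. Call a
matroid in $\SP(E)$ \textbf{normal} if each component with at least two
elements is given by a normal monomial, with its smallest element as
output.

\begin{theorem}\label{thm:val}
  The group $\Val(E)$ is generated by $\SP(E)$, subject only to the
  octahedron relations \eqref{eq:oct}. The normal matroids form a basis.

  Equivalently, a function from $\SP(E)$ to an abelian group extends to
  a valuation on all matroids on $E$ if and only if it satisfies
  \eqref{eq:oct}. The extension is unique.
\end{theorem}

\begin{proof}
  Let $G$ be the group defined by these generators and relations. By
  Lemma \ref{lem:oct} and Theorem \ref{thm:FS}, it maps onto $\Val(E)$.
  It suffices to show that the normal matroids span $G$ and are
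  independent in $\Val(E)$.

  Let $G_k\subseteq G$ be generated by the matroids with at least $k$
  components. Fix $C\subseteq E$ with $|C|\ge2$, and a matroid
  $K\in\SP(E\setminus C)$ with $k-1$ components. To a monomial with
  output $\min C$ and inputs the other elements of $C$, associate the
  direct sum of its matroid with $K$. This gives a linear map from the
  free operad on $\cdot$ and $*$ to $G_k/G_{k+1}$.

  This map factors through $\mathcal{A}$. Indeed, the ideal of relations
  is spanned by the relations \eqref{eq:ass} and \eqref{eq:mix} with
  monomials attached to their three inputs and to their output. The two
  sides of \eqref{eq:ass} then give the same matroid. For
  \eqref{eq:mix}, number $a,b,c$ and the output as $1,2,3,4$. Its four
  terms become $A_{12}[N]$, $A_{34}[N]$, $A_{14}[N]$ and $A_{23}[N]$, so
  it holds modulo $G_{k+1}$ by \eqref{eq:oct}.

  Applying Lemma \ref{lem:span} to one component after another, we see
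  that $G_k/G_{k+1}$ is spanned by normal matroids. By decreasing
  induction on $k$, so is $G$.

  Now suppose that $\sum c_M\one_M=0$, where the sum runs over a
  nonempty set of normal matroids and all $c_M$ are nonzero. Let $H$ be
  the affine span of a polytope of largest dimension in this sum. A
  polytope of the sum with a different span meets $H$ in a null set. The
  matroids with span $H$ all have the same components $C$, with the same
  ranks. On $H$, their indicator functions are products of normal
  monomials in the disjoint sets of variables $x_C$. These products are
  independent modulo null sets by Lemma \ref{lem:indep}, which is a
  contradiction.
\end{proof}

Identifying isomorphic matroids in Theorem \ref{thm:val} gives a
presentation of the group of \cite[Problem 8.6]{BJR}. We also recover
the following fact, for which see \cite[\S8]{DF}.

\begin{corollary}\label{cor:gr}
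  For $|E|\ge2$, the group $\Mat\cy{E}$ is the quotient of $\Val(E)$ by
  the disconnected matroids. The graded group of $\Val(E)$, for the
  filtration by the number of components, is the sum over the partitions
  of $E$ of the tensor products of the $\Mat\cy{C}$ over the blocks $C$.
  Here a singleton contributes $\ZZ^2$, spanned by a loop and a coloop.
\end{corollary}

\begin{proof}
  Direct sum is multilinear in the indicator functions. Expanding each
  component shows that the $k$-th step of the filtration has as a basis
  the normal matroids with at least $k$ components. The connected ones
  map to a basis of $\Mat\cy{E}$, which proves the first claim. Direct
  sum then defines the map of the second claim, and it sends a basis to
  a basis.
\end{proof}

\section{An injective morphism}

\subsection{Morphism to the Zinbiel operad}

Take variables $(u_e)_{e\in E}$ with $u(E)=0$. To a listing
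$w=(e_1,\dots,e_d)$ of $E$, associate the fraction
\[
  \omega_w=\prod_{b=1}^{d-1}\frac{1}{u_{e_1}+\dots+u_{e_b}}.
\]
Reversing $w$ multiplies it by $(-1)^{d-1}$. The $\QQ$-span
$\Zinb\cy{E}$ of these fractions is the anticyclic Zinbiel operad
\cite{CHNT,shrubs}. The composite of $f\in\Zinb\cy{E\sqcup\{p\}}$ and
$g\in\Zinb\cy{F\sqcup\{q\}}$ is $u_pfg$, evaluated at $u_p=u(F)$ and
$u_q=u(E)$. Exchanging $f$ and $g$ changes its sign.

Let $V$ be a plane with basis $v^+,v^-$ and with the alternating form
such that $(v^+|v^-)=1$. Put
\[
  \mathcal{Z}\cy{E}=\Zinb\cy{E}\otimes V^{\otimes E}.
\]
To compose, we compose the fractions and contract the factors $p$ and
$q$ by $(v_p|v_q)$. The two signs cancel, so $\mathcal{Z}$ is a cyclic
operad. For $B\subseteq E$, let $v_B$ be the tensor with $v^+$ at the
elements of $B$ and $v^-$ elsewhere.

Let $B_w(M)$ be the basis of $M$ found by the greedy algorithm when it
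reads $w$ from left to right. Define
\[
  f_{M,B}=\sum_{w\,:\,B_w(M)=B}\omega_w,\qquad
  \Gamma(M)=\sum_Bf_{M,B}\otimes v_B.
\]
The listings in $f_{M,B}$ are the chambers of the braid arrangement
contained in the normal cone of $P(M)$ at $B$.

\begin{lemma}
  The map $\Gamma$ induces a linear map $\Mat\cy{E}\to\mathcal{Z}\cy{E}$.
\end{lemma}

\begin{proof}
  Choose a linear form $\ell$ whose coefficients decrease along $w$ and
  which separates the vertices of the cube. Then $B_w(M)=B$ exactly when
  the maximum of $\ell$ on $P(M)$ is its value at the vertex $B$. This
  maximum is at least $c$ exactly when $P(M)\cap\{\ell\ge c\}$ has Euler
  characteristic $1$, and the Euler characteristic is linear in
  indicator functions. So $\Gamma$ is a valuation, as in \cite{AFR,DF}.

  If $M$ is a direct sum, $B_w(M)$ is constant on the shuffles $w$ of
  two given listings of the summands. By the shuffle identity for these
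  fractions, the sum of the $\omega_w$ over such shuffles is $u(E)$
  divided by the product of the partial sums of the two listings. It is
  zero. Corollary \ref{cor:gr} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:insert}
  Let $w$ be a listing containing $p$, and put $u_p=u_j+u_k$. Replace
  $p$ by $j$ and insert $k$. The sum of the resulting fractions is
  $-\omega_w/u_k$ over all insertions after $j$, and $\omega_w/u_k$ over
  all insertions before $j$.
\end{lemma}

\begin{proof}
  Write $w=(e_1,\dots,e_d)$ with $p=e_a$, and
  $s_b=u_{e_1}+\dots+u_{e_b}$. For $a\le b\le d$, put
  \[
    D_b=\prod_{c<a}\frac1{s_c}\prod_{a\le c<b}\frac1{s_c-u_k}
    \prod_{b\le c<d}\frac1{s_c}.
  \]
  Inserting $k$ just after position $b$ gives the fraction
  $R_b=D_b/(s_b-u_k)$. We have $u_kR_b=D_{b+1}-D_b$ for $b<d$, and
  $u_kR_d=-D_d$ because $s_d=0$. The sum of the $u_kR_b$ is therefore
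  $-D_a=-\omega_w$. The second statement follows by reversal.
\end{proof}

\begin{proposition}\label{prop:morphism}
  The map $\Gamma$ is a morphism of cyclic operads. On $E=\{0,1,2\}$,
  \begin{equation}\label{eq:gens}
    \Gamma(U_{1,3})=\sum_{c\in E}\frac{u_c}{u_0u_1u_2}\otimes v_{\{c\}},
    \qquad
    \Gamma(U_{2,3})=\sum_{c\in E}\frac{u_c}{u_0u_1u_2}\otimes
    v_{E\setminus\{c\}}.
  \end{equation}
\end{proposition}

\begin{proof}
  The map is equivariant, and
  $\Gamma(U_{1,2})=u_0^{-1}v_{\{0\}}+u_1^{-1}v_{\{1\}}$ is the unit of
  $\mathcal{Z}$. By Theorem \ref{thm:operad}, it is enough to treat the
  composition of a connected matroid $M$, along $p$, with a generator
  $U$ on $\{q,j,k\}$.

  If $U=U_{1,3}$, the elements $j$ and $k$ are parallel in $M\oplus_2U$.
  The greedy algorithm rejects the later one and treats the earlier one
  as $p$. If $U=U_{2,3}$, they are in series. It accepts the earlier one
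  and treats the later one as $p$. By Lemma \ref{lem:insert},
  $\Gamma(M\oplus_2U)=\Theta\,\Gamma(M)$, where $\Theta$ substitutes
  $u_p=u_j+u_k$ and acts on the factor $p$ by
  \[
    v\mapsto-\frac{v\otimes v^-}{u_k}-\frac{v^-\otimes v}{u_j}
    \qquad\text{or}\qquad
    v\mapsto\frac{v\otimes v^+}{u_k}+\frac{v^+\otimes v}{u_j}
  \]
  in the two cases. Taking $M=U_{1,2}$ gives \eqref{eq:gens}. The
  operator $\Theta$ involves one element only, so it commutes with
  compositions along the others. Therefore
  \[
    \Theta\,\Gamma(M)=\Theta\big(\Gamma(M)\circ\Gamma(U_{1,2})\big)
    =\Gamma(M)\circ\Theta\,\Gamma(U_{1,2})=\Gamma(M)\circ\Gamma(U).
    \qedhere
  \]
\end{proof}

\subsection{Shrubs}

By \cite{shrubs}, the fractions of shrubs are the composites, in the
Zinbiel operad, of
\[
  \frac1{u_1u_2},\qquad\frac1{u_1(u_1+u_2)},\qquad\frac1{u_2(u_1+u_2)}.
\]

\begin{proposition}
  Up to sign, the fractions of the shrubs on $I$ are exactly the
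  $f_{M,B}$, where $M$ is series-parallel on $I\sqcup\{o\}$ and $B$ is a
  basis of $M$.
\end{proposition}

\begin{proof}
  Up to sign, the three fractions above are the coefficients
  $u_c/(u_0u_1u_2)$ of \eqref{eq:gens}. A basis of a $2$-sum comes from
  a unique pair of bases. By Proposition \ref{prop:morphism}, $f_{M,B}$
  is therefore a composite of these coefficients, up to sign.

  Conversely, take a binary tree with a choice of $c$ at each vertex.
  The corresponding coefficient occurs for two bases, $\{c\}$ in
  $U_{1,3}$ and its complement in $U_{2,3}$. Exactly one of them contains
  the output of the vertex. Starting from the root, we can thus choose
  at each vertex the one that makes every inner edge have exactly one
  end in a basis. This gives the required pair $(M,B)$.
\end{proof}

\subsection{Injectivity}

For $X\in\Mat(I)$, eliminate $u_o$ and write
$\Gamma(X)=X^+\otimes v_o^++X^-\otimes v_o^-$. For a single variable
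$i$, we have $i^-=v_i^+/u_i$ and $i^+=-v_i^-/u_i$. Let $X\in\Mat(I)$
and $Y\in\Mat(J)$. Formula \eqref{eq:gens} gives
\begin{equation}\label{eq:halves}
  \begin{aligned}
    (X\cdot Y)^+&=X^+Y^+,&
    (X\cdot Y)^-&=\frac{u(I)X^-Y^++u(J)X^+Y^-}{u(I)+u(J)},\\
    (X*Y)^-&=X^-Y^-,&
    (X*Y)^+&=\frac{u(I)X^+Y^-+u(J)X^-Y^+}{u(I)+u(J)}.
  \end{aligned}
\end{equation}

\begin{theorem}
  The morphism $\Gamma$ is injective. In fact, each of the maps
  $X\mapsto X^+$ and $X\mapsto X^-$ is injective.
\end{theorem}

\begin{proof}
  We use induction on $|I|$, the case $|I|=1$ being clear. Write $X$ in
  the form \eqref{eq:normal}. By \eqref{eq:halves}, the coefficient of
  $v_i^+$ in $X^-$ is
  \[
    \frac{g^+}{u_i+u(I')}+\frac{h^-}{u_i}
    +\sum_S\frac{\sum_{T,T'}c_{T,T'}\,T^+\,T'^-}{u_i+u(S)}.
  \]
  This is a partial fraction expansion in $u_i$, with distinct poles. If
  $X^-=0$, all the numerators vanish. By induction, $g$, $h$ and all the
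  $c_{T,T'}$ are then zero.

  For $X^+$, use matroid duality, which is the automorphism
  $x\mapsto-x$ of $T_E$. The greedy basis of the dual $M^\vee$ for the
  reversed listing is the complement of $B_w(M)$. Hence
  $f_{M^\vee,E\setminus B}=(-1)^{|I|}f_{M,B}$, and duality exchanges the
  kernels of the two maps.
\end{proof}

\section{Hidden symmetries}

\subsection{Action of $GL_2$}

Let $\Mat_r\cy{E}$ be the part of $\Mat\cy{E}$ spanned by matroids of
rank $r$. A monomial has rank $r$ when it contains $r-1$ products $*$.

\begin{proposition}\label{prop:gl2}
  The actions of $GL_2(\ZZ)$ and $\mathfrak{gl}_2(\ZZ)$ on the lattice
  spanned by $\cdot$ and $*$ extend to actions on the cyclic operad
  $\Mat$, by automorphisms and by derivations.

  Let $L$ be the derivation that sends $\cdot$ to $*$ and $*$ to $0$.
  For $2r\le|E|$, the map
  \[
    L^{|E|-2r}:\Mat_r\cy{E}\otimes\QQ\longrightarrow
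    \Mat_{|E|-r}\cy{E}\otimes\QQ
  \]
  is an isomorphism that commutes with the permutations of $E$.
\end{proposition}

\begin{proof}
  For two products $\pi,\pi'$ in this lattice, the expression
  $(a\,\pi\,b)\,\pi'\,c-a\,\pi'\,(b\,\pi\,c)$ is linear in
  $\pi\otimes\pi'$. The relations \eqref{eq:ass} and \eqref{eq:mix} are
  its values on a basis of the symmetric tensors. Their span is
  therefore stable, and Theorem \ref{thm:operad} gives the two actions.

  These actions change only the labels of the inner vertices of a tree,
  while permutations of $E$ change only the labels of its leaves. So
  they commute. Finally, $L$ is the raising operator of
  $\mathfrak{sl}_2$, and $\Mat_r\cy{E}$ is the space of weight $2r-|E|$.
\end{proof}

On fractions, this symmetry comes from the plane $V$. The map sending
$v^-$ to $v^+$ and $v^+$ to $0$ lies in $\mathfrak{sp}(V)$, so it acts on
$\mathcal{Z}$ by a derivation. By \eqref{eq:gens} and $u_0+u_1+u_2=0$,
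this derivation sends $\Gamma(U_{1,3})$ to $-\Gamma(U_{2,3})$ and
$\Gamma(U_{2,3})$ to $0$. Hence, for every $X\in\Mat\cy{E}$,
\[
  f_{LX,B}=-\sum_{e\in B}f_{X,B\setminus\{e\}}.
\]

\subsection{Action on the Chow groups of permutohedral varieties}

Let $I$ have $n\ge1$ elements, and let $\Val^\circ(I)$ be the quotient
of $\Val(I)$ by the matroids with a loop. A matroid with a loop expands
into normal matroids with that loop. So the loopless normal matroids
form a basis of $\Val^\circ(I)$. There are $n!$ of them, since a
component $C$ can be chosen in $(|C|-1)!$ ways.

Let $X_I$ be the permutohedral toric variety, of dimension $n-1$. Its
Chow group $A_*(X_I)$ is free of rank $n!$. A loopless matroid of rank
$r$ has a Bergman class in $A_{r-1}(X_I)$. Extended by zero to matroids
with loops, this class is a valuation, and its values generate the Chow
group \cite{Hampe,BEST,EHL}. Thus $\Val^\circ(I)\simeq A_*(X_I)$.

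A \textbf{comb} is a monomial built by multiplying by one variable at a
time.

\begin{lemma}\label{lem:combs}
  The combs span $\Mat(I)$.
\end{lemma}

\begin{proof}
  By induction on $|I|$, the product of any monomial by a single
  variable lies in the span of the combs. It remains to treat
  $X\diamond Y$, where $X=X'\diamond_1a$ and $Y=Y'\diamond_2b$ for some
  variables $a,b$, and each diamond is $\cdot$ or $*$.

  If $\diamond$ is $\diamond_1$ or $\diamond_2$, associativity rewrites
  $X\diamond Y$ as a product by $a$ or by $b$. Otherwise
  $\diamond_1=\diamond_2$ is the other product. By \eqref{eq:mix} and
  commutativity,
  \[
    X\diamond Y=(X'\diamond_1Y)\diamond a+(X'\diamond Y)\diamond_1a
    -(X'\diamond a)\diamond_1Y.
  \]
  The first two terms are products by $a$, and the last falls under the
  previous case.
\end{proof}

For a matroid $N$ on $I$, let $N+o$ be its free extension, of the same
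rank.

\begin{theorem}\label{thm:chow}
  The map $N\mapsto[N+o]$ induces an $\sym_n$-equivariant isomorphism
  from $\Val^\circ(I)$ to $\Mat(I)$. The Chow groups $A_*(X_I)$
  therefore form a cyclic operad. In particular, the action of $\sym_n$
  on $A_*(X_I)$ extends to an action of $\sym_{n+1}\times GL_2(\ZZ)$, in
  which $\sym_{n+1}$ preserves the grading.
\end{theorem}

\begin{proof}
  Let $N$ have rank $r$. The function $[N+o]$ equals $1$ exactly when
  $r-1<x(I)<r$ and $x$ lies in the convex hull of the independent sets
  of $N$. The second condition says that
  $P(N)\cap(x+\RR_{\ge0}^I)$ has Euler characteristic $1$. So $[N+o]$ is
  linear in $\one_N$. It vanishes if $N$ has a loop. We obtain a map
  between two free groups of rank $n!$, and it suffices to prove that
  it is surjective.

  Consider a comb, and let $I_k$ be the set of its first $k$ variables.
  It is the function $\prod_k\one[c_k<x(I_k)<c_k+1]$, where $c_k$ counts
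  the $*$ among its first $k-1$ products. For $k<n$, write each factor
  as $\one[x(I_k)\le c_k+1]-\one[x(I_k)\le c_k]$. The comb becomes a
  combination of functions
  \[
    \one[r-1<x(I)<r]\prod_{k<n}\one[x(I_k)\le a_k],
  \]
  with integers $a_k\ge0$. Let $N$ be the nested matroid whose
  independent sets are the $J$ with $|J|\le r$ and $|J\cap I_k|\le a_k$.
  Their convex hull is defined in the cube by the corresponding
  inequalities, because the $I_k$ form a chain. The function above is
  thus $[N+o]$ if $N$ has rank $r$, and zero otherwise. Lemma
  \ref{lem:combs} gives the surjectivity.
\end{proof}

\textbf{Remark}: this also realises the cycle type Eulerian functions
$Q_{\lambda,j}$ of \cite{SW}. We use two facts from that article. The
sum of the $Q_{\lambda,j}$ over $\lambda\vdash n$ is the Frobenius
characteristic of $H^{2j}(X_I)$. The series $\sum Q_{\lambda,j}t^j$ is
the plethystic exponential of $\sum Q_{(m),j}t^j$. By Corollary
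\ref{cor:gr}, the characteristic of $\Val^\circ$, graded by corank, is
the plethystic exponential of that of $\Mat$ together with a coloop.
Taking plethystic logarithms shows that $\Mat_{m-j}\cy{E}$ has
characteristic $Q_{(m),j}$ when $|E|=m\ge2$. Proposition \ref{prop:gl2}
then explains the Schur positivity and unimodality of these functions,
which were proved by Henderson and Wachs \cite{HW}.

\section{The dual operad}

We end with the higher relations, working over $\QQ$.

\begin{proposition}
  The operad $\Mat$ is Koszul. An algebra over $\Mat^!$ has two
  brackets, all of whose linear combinations are Lie brackets, and which
  satisfy
  \begin{equation}\label{eq:dual}
    [[a,b]_1,c]_2=[[a,b]_2,c]_1.
  \end{equation}
  We have $\Mat^!(n)=\Lie(n)\otimes S^{n-1}(\QQ^2)$.
\end{proposition}

\begin{proof}
  Use the path-lexicographic order of \cite{DK}, with $\cdot$ larger
  than $*$. The relations have the leading terms $(1\cdot j)\cdot k$,
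  $(1*j)*k$ and $(1*j)\cdot k$, for $\{j,k\}=\{2,3\}$. The monomials
  that avoid them are the normal monomials, which form a basis by
  Theorem \ref{thm:operad}. The relations are thus a quadratic Gr\"obner
  basis, and the operad is Koszul \cite{Hoffbeck,DK}.

  The space of relations is that of the commutative operad, tensored
  with the symmetric square of the space of generators. Its orthogonal
  is spanned by \eqref{eq:dual} and the polarised Jacobi identities; see
  \cite{Strohmayer}. Relation \eqref{eq:dual} allows the labels of the
  vertices of a tree to be permuted freely, which gives the factor
  $S^{n-1}(\QQ^2)$. The Jacobi identities then give $\Lie(n)$.
\end{proof}

The minimal model of $\Mat$ therefore has $(d-2)!$ generators for each
ground set of size $d\ge3$ and each rank from $1$ to $d-1$, all in
homological degree $d-3$. The case $d=3$ gives the two triangles, and
the case $d=4$ gives associativity and the octahedron. The relations
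between these relations are generated on five elements.

\end{document}
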